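\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Nikodym sets for helices]{Nikodym sets for helices and\\ the two-parameter helical maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a closed set of measure zero in $\R^3$ which contains, for every $x\in\R^3$, an entire helix $x+(a\cos s,a\sin s,bs)$, $s\in\R$, with $1<a<2$ and $b$ prescribed. This decides the critical case left open by the work of Pramanik--Seeger and Ham--Ko--Lee--Oh: the two-parameter helical maximal operator is unbounded on $L^p$ for every finite $p$. For $6\le p<\infty$ we show that it maps $L^p_\alpha$ to $L^p$ if and only if $\alpha>0$. For helices of fixed pitch we find the exact order of the $L^p$ norm of the $\delta$-thickened maximal operator, for every $p$. The construction extends to helices in all dimensions $d\ge 3$.
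\end{abstract}

\maketitle

\section{Introduction}
A planar set of measure zero can contain a punctured line through every point, as Nikodym showed. By the theorems of Bourgain \cite{B} and Marstrand \cite{Ma}, it cannot contain a circle centered at every point. Deciding which of these two behaviors a given family of curves has is a basic step in the study of its maximal operator. In the plane the problem is now understood for analytic families with any number of parameters \cite{CCGSYZ} (see also \cite{LLO}). In $\R^d$, the maximal operator over the isotropic dilates of a nondegenerate curve is bounded on $L^p$ exactly when $p>d$ \cite{KLO1,BGHS,GMO,GOS}. Much less is known about space curves with more than one parameter. In this paper we treat the model case, the family of helices with variable radius and pitch.

For $a,b>0$ let
\[
\gamma_{a,b}(s)=(a\cos s,\,a\sin s,\,bs),\qquad s\in\R.
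\]
Fix a nonnegative $\psi\in \mathrm C_c^\infty(\R)$ which is not identically zero, and set
\[
\mathcal A_{a,b}f(x)=\int f(x+\gamma_{a,b}(s))\psi(s)\,ds,\qquad
Mf(x)=\sup_{1\le a,b\le 2}|\mathcal A_{a,b}f(x)|.
\]

\subsubsection*{Packing of helices}
Suppose that a Borel set $F\subset\R^3$ contains, for each $x$, a turn of one of the helices $x+\gamma_{a,b}$. Pramanik and Seeger \cite[Proposition 6.1]{PS} proved that $F$ has Hausdorff dimension at least $8/3$. Ham, Ko, Lee, and Oh \cite{HKLO} improved this to $3$. They also showed that a union of such helices has positive measure if the set of parameters $(x,a,b)$ has dimension greater than $3$. A choice of one helix for each $x$ lies exactly at this threshold, so it remained open whether $F$ must have positive measure. (Null sets at the threshold are constructed for monomial curves in \cite[Proposition 4.1]{HKLO}, but there the set of centers is not prescribed.)

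We show that the answer is negative, even if only the radius varies.

\begin{thm}\label{thm:null}
Let $b>0$ and let $J\subset(0,\infty)$ be an open interval. There is a closed set $F\subset\R^3$ of measure zero such that for every $x\in\R^3$ we have $x+\gamma_{a,b}(\R)\subset F$ for some $a\in J$.
\end{thm}

The obstruction is not a planar one. The horizontal projection of $F$ contains a circle centered at every point, so it has positive measure. Moreover, an analytic family of plane curves admits Nikodym sets only if some curve is attached to a continuum of points \cite{CCGSYZ}. In contrast, the helix $x+\gamma_{a,b}(\R)$ determines $x$ up to a discrete set.

\subsubsection*{Maximal estimate with Sobolev loss}
The dimension bounds above come from estimates of the form
\begin{equation}\label{sob}
\|Mf\|_{L^p(\R^3)}\le C\|f\|_{L^p_\alpha(\R^3)}.
\end{equation}
This was obtained in \cite{PS} for $\alpha>1/(3p)$ and large $p$. By \cite[Theorem 2.1]{HKLO}, which rests on the local smoothing estimate of Ko, Lee, and Oh \cite{KLO2}, it holds for all $\alpha>0$ when $p>10$. The sharp local smoothing theorem of Gan, Maldague, and Oh \cite{GMO} extends this to $p\ge8$. None of these results decides whether $\alpha=0$ is admissible.

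\begin{thm}\label{thm:sob}
The operator $M$ is unbounded on $L^p(\R^3)$ for every $p<\infty$. If $6\le p<\infty$, then \eqref{sob} holds if and only if $\alpha>0$.
\end{thm}

Testing on a small bump shows that \eqref{sob} requires $\alpha\ge 3/p-1$. We do not determine whether every $\alpha>0$ is admissible when $3\le p<6$.

\subsubsection*{Helices of fixed pitch}
When $b$ is fixed we can measure the failure of boundedness exactly. Let $\chi_\delta=\delta^{-3}\mathbf 1_{B(0,\delta)}$ and
\[
M_\delta f(x)=\sup_{1\le a\le2}\mathcal A_{a,1}(|f|*\chi_\delta)(x).
\]

\begin{thm}\label{thm:log}
For $0<\delta<1/2$ we have, with constants depending only on $p$ and $\psi$,
\[
\|M_\delta\|_{L^p\to L^p}\sim
\begin{cases}
\delta^{1-2/p}, & 1\le p<2,\\
(\log 1/\delta)^{1/p}, & 2\le p\le\infty.
\end{cases}
\]
\end{thm}

Thus, in spite of their curvature and torsion, helices of fixed pitch exhibit the same logarithmic growth as lines in the plane \cite{Co,Ke}.

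\subsubsection*{Helices in $\R^d$}
Let $d\ge3$ and identify $\R^d$ with $\C\times\R^{d-2}$. Let $1,\omega_2,\dots,\omega_k$ be distinct positive numbers, where $k=\lfloor d/2\rfloor$. We set
\begin{equation}\label{helix}
\gamma_{a,b}(s)=(ae^{is},\,b\,\eta(s)),\qquad
\eta(s)=\begin{cases}
(e^{i\omega_2s},\dots,e^{i\omega_ks}), & d=2k,\\
(e^{i\omega_2s},\dots,e^{i\omega_ks},s), & d=2k+1.
\end{cases}
\end{equation}
For $d=3$ this is the previous family. Up to an affine map and a linear change of parameter, every nondegenerate curve of constant curvatures has the form $\gamma_{1,1}$. We define $M$ as before.

\begin{thm}\label{thm:high}
Let $d\ge4$ and let $J_1,J_2\subset(0,\infty)$ be open intervals. There is a Borel set $F\subset\R^d$ of measure zero such that for every $x\in\R^d$ we have $x+\gamma_{a,b}(\R)\subset F$ for some $(a,b)\in J_1\times J_2$. If $d$ is odd, $b$ can be prescribed. Moreover, $M$ is unbounded on $L^p(\R^d)$ for every $p<\infty$.
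\end{thm}

By \cite{HKLO}, these sets have dimension $d$, and $M$ maps $L^p_\alpha(\R^d)$ to $L^p(\R^d)$ for $\alpha>0$ and $4d-2<p<\infty$. Theorem \ref{thm:high} shows that this range of $\alpha$ is exact.

\subsubsection*{Our approach}
The negative and the positive results rest on different observations.

\noindent$\bullet$
It is a classical fact that a circular cylinder which contains the axis of a right helicoid meets the helicoid in a helix. So one helicoid contains a two-parameter family of the helices $x+\gamma_{a,b}$ with $b$ fixed. We observe that their centers $x$ sweep out a second helicoid, which turns twice as fast. Translate both helicoids horizontally by the points of a planar set $V$. The horizontal slices of the two unions are then governed by the projections of $V$ in two different ranges of directions. A set of Besicovitch type has large projections in one range and small projections in the other. This compresses short arcs, and a Baire category argument gives entire helices at every point.

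\noindent$\bullet$
For \eqref{sob} we decompose the frequency space away from the cone on which the multiplier of $\mathcal A_{a,b}$ decays most slowly, as in \cite{PS,BGHS}. After rescaling, each piece falls under a less degenerate local smoothing estimate, which holds already for $p=6$. As noted in \cite{PS}, differentiation in $a$ is cheap near the cone. In addition, we use the fact that the cone moves with $a/b$, so that a given frequency is close to it for only a few values of $a/b$.

\smallskip
\noindent\emph{Organization of the paper.}
In Section \ref{sec:null} we deduce the existence of the null sets from a local statement, Proposition \ref{prop:local}, which we then prove. The proofs of Theorems \ref{thm:sob} and \ref{thm:high} are completed in Section \ref{sec:sob}. Theorem \ref{thm:log} is proved in Section \ref{sec:log}.

\section{Construction of the null sets}\label{sec:null}
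In this section $d\ge3$ and $\gamma_{a,b}$ is given by \eqref{helix}.

\medskip
\noindent{\bf Notation.}
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions and scale parameters involved, and $A\sim B$ if $A\lesssim B\lesssim A$. Points of $\R^d$ are written $x=(x',x'')\in\C\times\R^{d-2}$. For $K\subset\R^d\times\R^2$ and $I\subset\R$ we denote
\[
\pi(K)=\{x:(x,a,b)\in K\},\qquad
E(K,I)=\{x+\gamma_{a,b}(s):(x,a,b)\in K,\ s\in I\}.
\]
A compact interval $I$ is called \emph{short} if $|I|\le1/2$ and, when $d$ is even, also $|I|\le1/\omega_2$.

\begin{prop}\label{prop:local}
Let $I$ be a short interval, $z_0=(x_0,a_0,b_0)\in\R^d\times(0,\infty)^2$, and $r>0$. There are $\rho>0$, $C<\infty$, and compact sets $K_n\subset B(z_0,r)$, $n\ge1$, such that
\begin{enumerate}
\item[(i)] $\pi(K_n)\supset B(x_0,\rho)$;
\item[(ii)] the $2^{-n}$-neighborhood of $E(K_n,I)$ has measure at most $C/n$;
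\item[(iii)] if $d$ is odd, then $b=b_0$ on $K_n$.
\end{enumerate}
\end{prop}

It is essential that $\rho$ does not depend on $n$. We first show how the proposition yields the sets in Theorems \ref{thm:null} and \ref{thm:high}. The use of Baire category for such a purpose follows K\"orner \cite{Ko} and Chang, Cs\"ornyei, H\'era, and Keleti \cite{CCHK}.

\subsection{From short arcs to entire helices}
Let $P\subset(0,\infty)^2$ be a product of two compact intervals of positive length. When $d$ is odd we also allow the second factor to be a point. Let $Q\subset\R^d$ be a closed box. Denote by $\mathcal K$ the collection of compact sets $K\subset Q\times P$ with $\pi(K)=Q$. This is a nonempty closed subset of the space of nonempty compact subsets of $Q\times P$, so it is complete in the Hausdorff metric. For a short interval $I$ and $\epsilon>0$, put
\[
\mathcal U(I,\epsilon)=\{K\in\mathcal K:|E(K,I)|<\epsilon\}.
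\]

The set $\mathcal U(I,\epsilon)$ is open. Indeed, if $K\in\mathcal U(I,\epsilon)$, the compact set $E(K,I)$ has an open neighborhood of measure less than $\epsilon$. This neighborhood contains $E(K',I)$ for all $K'$ close to $K$.

We claim that $\mathcal U(I,\epsilon)$ is also dense. Let $K\in\mathcal K$. After contracting the $(a,b)$-coordinates slightly toward the center of $P$, we may assume that they stay at a positive distance from the relative boundary of $P$. Let $r>0$ be smaller than this distance. For each $x\in Q$ choose a point of $K$ lying over $x$, and apply Proposition \ref{prop:local} at that point. This gives a radius $\rho_x$ and sets $K_n^x$, whose $(a,b)$-coordinates lie in $P$. Finitely many of the open balls $B(x_i,\rho_{x_i})$ cover $Q$. Let $Z$ be a finite $r$-dense subset of $K$, and set
\[
K'=Z\cup\bigcup_i\big(K_n^{x_i}\cap(Q\times P)\big).
\]
Then $K'\in\mathcal K$ by (i), and its distance from $K$ is at most $r$. Since $|E(Z,I)|=0$ and the points $x_i$ do not depend on $n$, (ii) gives $|E(K',I)|<\epsilon$ for large $n$. This proves the claim.

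Cover $\R$ by short intervals $I_j$, $j\ge1$. By Baire's theorem there is a set $K_Q\in\bigcap_{j,m\ge1}\mathcal U(I_j,1/m)$, and then $|E(K_Q,\R)|=0$. Tile $\R^d$ by boxes $Q$ and take $P\subset J_1\times J_2$. The $F_\sigma$ set $F=\bigcup_QE(K_Q,\R)$ has the properties stated in Theorem \ref{thm:high}.

For Theorem \ref{thm:null}, let $d=3$ and $P\subset J\times\{b\}$. Note that $\gamma_{a,b}(s+2\pi)=\gamma_{a,b}(s)+2\pi be_3$. So $x+\gamma_{a,b}(\R)$ does not change when $x$ is shifted by $2\pi be_3$, and it suffices to use the boxes $Q=Q'\times[0,2\pi b]$, where the unit squares $Q'$ tile the plane. Each set
\[
E(K_Q,\R)=E(K_Q,[0,2\pi])+2\pi b\Z e_3
\]
is closed and lies within a fixed distance of $Q'\times\R$. The union $F$ of these sets is therefore locally finite, hence closed. \qed

\subsection{Two lemmas}
The proof of Proposition \ref{prop:local} is based on the inscribed angle theorem, in the form
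\begin{equation}\label{angle}
e^{i\varphi}+e^{is}=2\cos\Big(\frac{s-\varphi}2\Big)\,e^{i(s+\varphi)/2}.
\end{equation}
The first lemma allows us to read off $s+\varphi$ from the last $d-2$ coordinates.

\begin{lem}\label{lem:clock}
Let $I$ be a short interval, $x_0''\in\R^{d-2}$, $b_0>0$, and $\varphi_0\in\R$. There are smooth functions $b,\varphi$ near $x_0''$, with $b(x_0'')=b_0$ and $\varphi(x_0'')=\varphi_0$, and a Lipschitz function $\Theta:\R^{d-2}\to\R$, such that
\begin{equation}\label{clock}
\Theta\big(x''+b(x'')\eta(s)\big)=\frac{s+\varphi(x'')}2
\end{equation}
for $s\in I$ and $x''$ near $x_0''$. If $d$ is odd, $b$ is constant.
\end{lem}

\begin{proof}
If $d$ is odd, let $y$ be the last coordinate of $x''$. We take $b=b_0$, $\varphi=y/b_0+c$, and $\Theta=\varphi/2$, where $c$ is chosen so that $\varphi(x_0'')=\varphi_0$.

Let $d$ be even. Write $\omega=\omega_2$, and let $y,y_0\in\C$ be the first complex coordinates of $x'',x_0''$. Let $s_0$ be the center of $I$ and $y_*=y_0-b_0e^{i\omega s_0}$. For $y$ near $y_0$ we have polar coordinates $y-y_*=be^{i\omega\tau}$, with $(b,\tau)$ near $(b_0,s_0)$. By \eqref{angle},
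\[
y+be^{i\omega s}-y_*=2b\cos\Big(\frac{\omega(s-\tau)}2\Big)e^{i\omega(s+\tau)/2}.
\]
For $s\in I$ and $y$ near $y_0$ the cosine is at least $1/2$, and $\omega(s+\tau)/2$ is within $1$ of $\omega s_0$. So these points lie in a compact subset of the domain of the branch of $\arg$ with values in $(\omega s_0-\pi,\omega s_0+\pi)$. Hence \eqref{clock} holds with
\[
\varphi(x'')=\tau+\varphi_0-s_0,\qquad
\Theta(x'')=\omega^{-1}\arg(y-y_*)+\frac{\varphi_0-s_0}2.
\]
Multiplying $\Theta$ by a suitable cutoff in $y$ makes it globally Lipschitz without affecting \eqref{clock}.
\end{proof}

For $v\in\C$ let $\ell_\theta(v)=\operatorname{Im}(\bar ve^{i\theta})$. This is a real linear functional of norm one, and $\ell_\theta(v)=0$ if and only if $v\in\R e^{i\theta}$. The next lemma is a quantitative instance of the prescribed projection phenomenon \cite{Fa}. The set is the dual form of a standard Besicovitch construction (see Keich \cite{Ke}). We give the proof in Section \ref{sec:proj}.

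\begin{lem}\label{lem:proj}
There are compact sets $W_n\subset\{v\in\C:|v|\le3\}$, $n\ge1$, with the following properties.
\begin{enumerate}
\item[(a)] If $-1.1\le\theta\le-0.9$, then $\ell_\theta(W_n)\supset[-1/5,1/5]$.
\item[(b)] If $0\le\theta\le0.45$ and $A\ge1$, the $A2^{-n}$-neighborhood of $\ell_\theta(W_n)$ has length $O(A/n)$.
\end{enumerate}
\end{lem}

\subsection{Proof of Proposition \ref{prop:local}}
Let $s_0$ be the center of $I$, and set
\[
\varphi_0=s_0-\tfrac52,\qquad \theta_0=\varphi_0+1,\qquad v_0=x_0'-a_0e^{i\varphi_0},\qquad \kappa=\tfrac r{10}.
\]
Let $b,\varphi,\Theta$ be given by Lemma \ref{lem:clock}. Choose $\rho>0$ so small that, for $|x-x_0|\le\rho$, the identity \eqref{clock} holds and
\begin{equation}\label{rho}
|\varphi(x'')-\varphi_0|\le\tfrac1{10},\qquad
\rho+a_0|\varphi(x'')-\varphi_0|\le\tfrac\kappa5,\qquad
|b(x'')-b_0|\le\kappa.
\end{equation}
Put $V_n=v_0+\kappa e^{i\theta_0}W_n$, so that
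\begin{equation}\label{Vn}
\ell_\theta(V_n)=\ell_\theta(v_0)+\kappa\,\ell_{\theta-\theta_0}(W_n).
\end{equation}
We define
\[
K_n=\big\{(x,a,b(x'')):\ |x-x_0|\le\rho,\ a\in\R,\ x'-ae^{i\varphi(x'')}\in V_n\big\}.
\]
Below we abbreviate $\varphi=\varphi(x'')$. If $v=x'-ae^{i\varphi}\in V_n$, then
\[
|a-a_0|\le|x'-x_0'|+|v-v_0|+a_0|\varphi-\varphi_0|\le4\kappa.
\]
Thus $K_n$ is a compact subset of $B(z_0,r)$. Property (iii) is clear.

To prove (i), let $|x-x_0|\le\rho$. By \eqref{rho} we have $\varphi-\theta_0\in[-1.1,-0.9]$ and
\[
|\ell_\varphi(x'-v_0)|\le\rho+a_0|\sin(\varphi-\varphi_0)|\le\kappa/5.
\]
By \eqref{Vn} and Lemma \ref{lem:proj}(a), there is $v\in V_n$ with $\ell_\varphi(v)=\ell_\varphi(x')$. This means that $x'-v=ae^{i\varphi}$ for some real $a$, so $x\in\pi(K_n)$.

To prove (ii), let $w=x+\gamma_{a,b}(s)$ with $(x,a,b)\in K_n$ and $s\in I$. Let $v=x'-ae^{i\varphi}\in V_n$. Then $w'-v=a(e^{i\varphi}+e^{is})$, while $\Theta(w'')=(s+\varphi)/2$ by \eqref{clock}. Therefore \eqref{angle} gives
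\begin{equation}\label{slice}
\ell_{\Theta(w'')}(w'-v)=0.
\end{equation}
Furthermore,
\[
\Theta(w'')-\theta_0=\frac14+\frac{s-s_0}2+\frac{\varphi-\varphi_0}2\in[0.075,\,0.425].
\]
Now let $|y-w|\le2^{-n}$. Since $\Theta$ is Lipschitz and $w'-v$ is bounded, \eqref{slice} shows that $|\ell_{\Theta(y'')}(y'-v)|\lesssim2^{-n}$. If $n$ is large, we also have $\Theta(y'')-\theta_0\in[0,0.45]$.

Consider the slice of the $2^{-n}$-neighborhood of $E(K_n,I)$ at a fixed $y''$, and put $\theta=\Theta(y'')$. If the slice is nonempty, we have shown that $\theta-\theta_0\in[0,0.45]$, and that $\ell_\theta$ maps the slice into an $O(2^{-n})$-neighborhood of $\ell_\theta(V_n)$. The slice is bounded, so by \eqref{Vn} and Lemma \ref{lem:proj}(b) its area is $O(1/n)$. Integrating over the bounded range of $y''$ gives (ii) for large $n$. For the remaining $n$ we enlarge $C$. \qed

\subsection{Proof of Lemma \ref{lem:proj}}\label{sec:proj}
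Let $W_n$ be the set of points $q-ip$, with $p,q\in\R$, such that
\[
q=\sum_{j=1}^n\varepsilon_j2^{-j},\qquad
\Big|p-\frac12+\sum_{j=1}^n\varepsilon_j2^{-j}\frac jn\Big|\le3\cdot2^{-n}
\]
for some $\varepsilon\in\{0,1\}^n$. Then $|q|\le1$ and $|p|\le2$. With $t=\tan\theta$ we have $\ell_\theta(q-ip)=(p+tq)\cos\theta$. Hence $\ell_\theta(W_n)=(\cos\theta)S_t$, where
\[
S_t=\frac12+\Big\{\sum_{j=1}^n\varepsilon_j2^{-j}\Big(t-\frac jn\Big):\varepsilon\in\{0,1\}^n\Big\}+[-3\cdot2^{-n},\,3\cdot2^{-n}].
\]

In case (a) we have $-2\le t\le-1$ and $\cos\theta\ge2/5$. Put $c_j=2^{-j}(|t|+j/n)$ and $R_j=3\cdot2^{-n}+\sum_{j<i\le n}c_i$. Since $|t|+i/n$ increases with $i$ and is at most $3$,
\[
R_j\ge3\cdot2^{-n}+(|t|+j/n)(2^{-j}-2^{-n})\ge c_j,\qquad 1\le j\le n,
\]
and similarly $R_0\ge1$. If $y\in[0,R_{j-1}]$, it follows that either $y$ or $y-c_j$ lies in $[0,R_j]$. By induction, every $y\in[0,1]$ is within $R_n=3\cdot2^{-n}$ of some sum $\sum_j\varepsilon_jc_j$. So $S_t\supset[-1/2,1/2]$, which gives (a).

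In case (b) we have $0\le t\le1/2$. Let $m=\lfloor tn\rfloor\le n/2$. Then
\[
\sum_{j>m}2^{-j}\Big|t-\frac jn\Big|\le\sum_{j>m}2^{-j}\,\frac{j-m}n\le\frac{2^{1-m}}n.
\]
Fixing $\varepsilon_1,\dots,\varepsilon_m$, we see that the $A2^{-n}$-neighborhood of $\ell_\theta(W_n)$ is covered by $2^m$ intervals of length $O(2^{-m}/n+A2^{-n})$. Their total length is $O(1/n+A2^{-n/2})=O(A/n)$. \qed

\section{Maximal estimate with Sobolev loss}\label{sec:sob}
Except in Section \ref{sec:sharp}, we now take $d=3$. The positive part of Theorem \ref{thm:sob} follows from the next proposition.

\begin{prop}\label{prop:six}
Let $\lambda\ge1$ and $\supp\widehat f\subset\{\lambda/2\le|\xi|\le2\lambda\}$. Then $\|Mf\|_6\le C_\epsilon\lambda^\epsilon\|f\|_6$ for every $\epsilon>0$.
\end{prop}

Indeed, interpolation with the trivial $L^\infty$ bound gives the same estimate for each Littlewood--Paley piece when $p\ge6$. The contribution of the frequencies $|\xi|\le2$ is dominated by the convolution of $|f|$ with an integrable function. Summing the pieces, we obtain \eqref{sob} for $\alpha>0$.

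\subsection{Known estimates}
We use the following local smoothing estimate. It is the case $d=3$, $L=2$, $p=6$ of \cite[Theorem 2.2]{KLO2}, and it goes back to \cite[Theorem 4.1]{PS} combined with \cite{BD}.

\begin{thm}\label{thm:ls}
Let $B\ge1$ and $k\ge0$. Let $\Gamma:[-1,1]\to\R^3$ satisfy $|\Gamma^{(j)}|\le B$ for $0\le j\le10$, and $|\Gamma'\times\Gamma''|\ge1/B$. Let $\mathfrak b(r,t,\zeta)$ be a smooth function supported in $[-1,1]\times[1/2,4]\times\{2^{k-1}\le|\zeta|\le2^{k+1}\}$. Suppose that on its support
\[
|\Gamma'(r)\cdot\zeta|+|\Gamma''(r)\cdot\zeta|\ge B^{-1}|\zeta|,\qquad
|\partial_r^j\partial_t^l\partial_\zeta^\beta\mathfrak b|\le B|\zeta|^{-|\beta|}
\]
for $j\le1$, $l\le4$, $|\beta|\le7$. Then, for every $\epsilon>0$,
\[
\Big\|\iint e^{i(x+t\Gamma(r))\cdot\zeta}\,\mathfrak b(r,t,\zeta)\,\widehat g(\zeta)\,dr\,d\zeta\Big\|_{L^6(\R^4)}
\le C_{\epsilon}(B)\,2^{(-\frac13+\epsilon)k}\|g\|_{L^6(\R^3)}.
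\]
\end{thm}

We also use the decoupling theorem for the cone, due to Bourgain and Demeter \cite[Theorem 1.2]{BD}. Divide the $O(\sigma^2)$-neighborhood of $\{|\xi'|=|\xi_3|\sim1\}$ into $O(1/\sigma)$ boundedly overlapping sectors of angular width $O(\sigma)$. If $\widehat{F_\nu}$ is supported in the $\nu$-th sector, then $\|\sum_\nu F_\nu\|_6\le C_\epsilon\sigma^{-\epsilon}(\sum_\nu\|F_\nu\|_6^2)^{1/2}$. By H\"older's inequality,
\begin{equation}\label{dec}
\Big\|\sum_\nu F_\nu\Big\|_6^6\le C_\epsilon\,\sigma^{-2-\epsilon}\sum_\nu\|F_\nu\|_6^6.
\end{equation}

Finally, if $J$ is an interval of length at least $1$, $\Lambda\ge1$, and $1\le p<\infty$, the fundamental theorem of calculus gives
\begin{equation}\label{emb}
\sup_J|g|^p\lesssim\Lambda\int_J\big(|g|^p+|\Lambda^{-1}g'|^p\big).
\end{equation}

\subsection{Decomposition of the symbol}
We write $(a,b)=(tu,t)$, where $(t,u)\in\mathcal R:=[1,2]\times[1/2,2]$, and put $\gamma_u=\gamma_{u,1}$. For a symbol $\fa$ define
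\[
\mathcal T[\fa]f(x,t,u)=(2\pi)^{-3}\iint e^{i(x+t\gamma_u(s))\cdot\xi}\,\fa(s,t,u,\xi)\,\widehat f(\xi)\,ds\,d\xi.
\]
Let $y_j=y_j(s,u,\xi)=\lambda^{-1}\gamma_u^{(j)}(s)\cdot\xi$. A direct computation gives $\det(\gamma_u',\gamma_u'',\gamma_u''')=u^2$ and
\begin{gather}
y_1+y_3=\lambda^{-1}\xi_3,\qquad y_2^2+y_3^2=\lambda^{-2}u^2|\xi'|^2,\label{cone}\\
\partial_u\gamma_u\cdot\xi=-\lambda y_2/u,\qquad\partial_uy_1=-y_3/u,\qquad\partial_uy_2=y_2/u.\label{du}
\end{gather}

\begin{defn}
Let $\lambda^{-1/3}\le\sigma\le1$ and $\nu\in\Z$. We write $\fa\in\mathfrak A(\sigma,\nu)$ if
\[
\fa(s,t,u,\xi)=H\big(\sigma^{-1}s-\nu,\ \sigma^{-2}y_1,\ \sigma^{-1}y_2;\ s,t,u,\lambda^{-1}\xi\big),
\]
where the derivatives of $H(r,h_1,h_2;s,t,u,w)$ of each order are $O(1)$, and on the support of $H$ we have
\[
|r|\le1,\quad |h|\lesssim1,\quad s\in\supp\psi,\quad \tfrac12\le t\le4,\quad\tfrac14\le|w|\le4.
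\]
If $\sigma\ge2\lambda^{-1/3}$, we also require $|h|\gtrsim1$ on the support. All the implicit constants are independent of $\lambda,\sigma,\nu$.
\end{defn}

For $f$ as in Proposition \ref{prop:six} and $(t,u)\in\mathcal R$, we have $\mathcal A_{tu,t}f=\mathcal T[\fa_0]f(\cdot,t,u)$, where $\fa_0$ is the product of $\psi(s)$ with smooth cutoffs in $t$ and $\lambda^{-1}\xi$. Let $\beta_0\in\mathrm C_c^\infty((-2,2))$ equal $1$ on $[-1,1]$. Let $\sigma_*$ be the dyadic number in $[\lambda^{-1/3},2\lambda^{-1/3})$, and let $N=y_1^2+y_2^4$. We multiply $\fa_0$ by
\[
1=\beta_0(\sigma_*^{-4}N)+\sum_{\sigma_*<\sigma\le1}\big(\beta_0(\sigma^{-4}N)-\beta_0(16\sigma^{-4}N)\big)+\big(1-\beta_0(N)\big),
\]
where $\sigma$ is dyadic. The first term is assigned the scale $\sigma_*$ and the last the scale $1$. We split the term of scale $\sigma$ further by a smooth partition of unity in $s$, adapted to the intervals $|s-\sigma\nu|\le\sigma$. It then becomes a sum $\sum_\nu\fa_\nu$ of $O(1/\sigma)$ symbols $\fa_\nu\in\mathfrak A(\sigma,\nu)$. So Proposition \ref{prop:six} follows once we show, for every such sum,
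\begin{equation}\label{goal}
\Big\|\sup_{(t,u)\in\mathcal R}\Big|\sum_\nu\mathcal T[\fa_\nu]f\Big|\Big\|_{L^6(\R^3)}^6\le C_\epsilon\,\lambda^\epsilon\sigma\|f\|_6^6.
\end{equation}

A single piece is estimated by the next lemma, which is proved in Section \ref{sec:piece}.

\begin{lem}\label{lem:piece}
If $\fa\in\mathfrak A(\sigma,\nu)$ and $1/2\le u\le2$, then
\[
\|\mathcal T[\fa]f(\cdot,\cdot,u)\|_{L^6(\R^4)}\le C_\epsilon\,\lambda^{-\frac13+\epsilon}\|f\|_6.
\]
\end{lem}

\subsection{Proof of Proposition \ref{prop:six}}
Let $\fa\in\mathfrak A(\sigma,\nu)$. By \eqref{du},
\begin{align*}
\lambda^{-1}\partial_t\mathcal T[\fa]&=\mathcal T\big[i\lambda^{-1}(\gamma_u\cdot\xi)\fa+\lambda^{-1}\partial_t\fa\big],\\
(\lambda\sigma)^{-1}\partial_u\mathcal T[\fa]&=\mathcal T\big[-itu^{-1}h_2\,\fa+(\lambda\sigma)^{-1}\partial_u\fa\big],
\end{align*}
where $h_2=\sigma^{-1}y_2$ and
\[
\partial_u\fa=-\sigma^{-2}u^{-1}y_3\,\partial_{h_1}H+u^{-1}h_2\,\partial_{h_2}H+\partial_uH.
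\]
The functions $\lambda^{-1}\gamma_u\cdot\xi$ and $y_3$ are smooth in $(s,u,\lambda^{-1}\xi)$, and $\lambda\sigma^3\ge1$. So both new symbols again belong to $\mathfrak A(\sigma,\nu)$. We apply \eqref{emb} in $t$ with $\Lambda=\lambda$, and in $u$ with $\Lambda=\lambda\sigma$. This reduces \eqref{goal} to
\begin{equation}\label{goal2}
\Big\|\sum_\nu\mathcal T[\fa_\nu]f\Big\|_{L^6(\R^3\times\mathcal R)}^6\le C_\epsilon\,\lambda^{-2+\epsilon}\|f\|_6^6,\qquad\fa_\nu\in\mathfrak A(\sigma,\nu).
\end{equation}

Put $s_\nu=\sigma\nu$. Only those $\nu$ with $|s_\nu|\lesssim1$ occur. By Taylor's theorem there is a constant $C_0$ such that $|y_j(s_\nu,u,\xi)|\le C_0\sigma^{3-j}$, $j=1,2$, on the support of $\fa_\nu$. Let $\beta_1\in\mathrm C_c^\infty((1/8,8))$ equal $1$ on $[1/4,4]$, and let $P_{\nu,u}$ be the operator with multiplier
\[
\beta_1(\lambda^{-1}|\xi|)\prod_{j=1,2}\beta_0\big(C_0^{-1}\sigma^{j-3}y_j(s_\nu,u,\xi)\big).
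\]
For fixed $u$ we have $\mathcal T[\fa_\nu]f=\mathcal T[\fa_\nu]P_{\nu,u}f$. In the linear coordinates $\sigma^{j-3}y_j(s_\nu,u,\xi)$, $j=1,2,3$, the multiplier has bounded support and bounded derivatives. Hence the kernel of $P_{\nu,u}$ has $L^1$ norm $O(1)$.

Let $\Pi_{\nu,u}$ be the support of the multiplier, and suppose that $\sigma$ is smaller than a suitable constant. Then $|y_3(s_\nu,u,\xi)|\sim1$ on $\Pi_{\nu,u}$, and \eqref{cone} gives
\begin{equation}\label{plank}
|\xi'|\sim|\xi_3|\sim\lambda,\qquad
\big|u|\xi'|-|\xi_3|\big|\lesssim\lambda\sigma^2,\qquad
|\xi_1\cos s_\nu+\xi_2\sin s_\nu|\lesssim\lambda\sigma.
\end{equation}
This has two consequences. First, fix $u$ and change variables by $\xi\mapsto\lambda^{-1}(u\xi',\xi_3)$. On each half of the cone, the sets $\Pi_{\nu,u}$ are then contained in sectors as in \eqref{dec}. Applying \eqref{dec} for each $(t,u)$, and then Lemma \ref{lem:piece}, we get
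\begin{equation}\label{first}
\Big\|\sum_\nu\mathcal T[\fa_\nu]f\Big\|_{L^6(\R^3\times\mathcal R)}^6
\le C_\epsilon\,\sigma^{-2}\lambda^{-2+\epsilon}\int_{1/2}^2\sum_\nu\|P_{\nu,u}f\|_6^6\,du.
\end{equation}

Second, \eqref{plank} shows that a given $\xi$ lies in $\Pi_{\nu,u}$ only for $O(1)$ values of $\nu$, and only for $u$ in an interval of length $O(\sigma^2)$. By Plancherel's theorem, $\int\sum_\nu\|P_{\nu,u}f\|_2^2\,du\lesssim\sigma^2\|f\|_2^2$. Interpolation with $\sup_{\nu,u}\|P_{\nu,u}f\|_\infty\lesssim\|f\|_\infty$ yields
\begin{equation}\label{second}
\int_{1/2}^2\sum_\nu\|P_{\nu,u}f\|_6^6\,du\lesssim\sigma^2\|f\|_6^6.
\end{equation}

If $\sigma\sim1$ there are only $O(1)$ values of $\nu$, and \eqref{first} and \eqref{second} follow at once from Lemma \ref{lem:piece} and the kernel bound. Combining the two inequalities proves \eqref{goal2}. \qed

\subsection{Proof of Lemma \ref{lem:piece}}\label{sec:piece}
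Let $L$ be the matrix with columns $\sigma^j\gamma_u^{(j)}(s_\nu)$, $j=1,2,3$, so that $\|L^{-1}\|\lesssim\sigma^{-3}$. Define
\[
\Gamma(r)=L^{-1}\big(\gamma_u(s_\nu+\sigma r)-\gamma_u(s_\nu)\big),\qquad |r|\le1.
\]
Then $\Gamma(0)=0$, $\Gamma^{(j)}(0)=e_j$ for $j=1,2$, and $|\Gamma^{(j)}|\lesssim\sigma^{j-3}$ for $j\ge3$. So the derivatives of $\Gamma$ of each order are uniformly bounded. Since $\det(\Gamma',\Gamma'',\Gamma''')=1$, we also have $|\Gamma'\times\Gamma''|\gtrsim1$.

Put $\Lambda=\lambda\sigma^3$ and $g=f\circ L$. The change of variables $s=s_\nu+\sigma r$, $\zeta=L^\intercal\xi$ gives
\[
\mathcal T[\fa]f(x,t,u)=\sigma\,\mathcal Sg\big(L^{-1}(x+t\gamma_u(s_\nu)),\,t\big),
\]
where
\begin{gather*}
\mathcal Sg(x,t)=(2\pi)^{-3}\iint e^{i(x+t\Gamma(r))\cdot\zeta}\,\mathfrak b(r,t,\zeta)\,\widehat g(\zeta)\,dr\,d\zeta,\\
\mathfrak b(r,t,\zeta)=H\Big(r,\ \frac{\Gamma'(r)\cdot\zeta}\Lambda,\ \frac{\Gamma''(r)\cdot\zeta}\Lambda;\ s_\nu+\sigma r,\ t,\ u,\ \frac{\sigma^3L^{-\intercal}\zeta}\Lambda\Big).
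\end{gather*}
Here we used $\Gamma^{(j)}(r)\cdot\zeta=\Lambda\sigma^{j-3}y_j$. On the support of $\mathfrak b$ these quantities are $O(\Lambda)$ for $j=1,2,3$, so $|\zeta|\lesssim\Lambda$. Also $|\zeta|\gtrsim\sigma^3|\xi|\sim\Lambda$. The formula for $\mathfrak b$ shows that $|\partial_r^j\partial_t^l\partial_\zeta^\beta\mathfrak b|\lesssim\Lambda^{-|\beta|}$.

We claim that $\|\mathcal Sg\|_{L^6(\R^4)}\le C_\epsilon\Lambda^{-1/3+\epsilon}\|g\|_6$. If $\Lambda\lesssim1$, this holds because the inverse Fourier transform of $\mathfrak b(r,t,\cdot)$ has $L^1$ norm $O(1)$. If $\Lambda$ is large, then $|h|\gtrsim1$ on the support of $H$, that is, $|\Gamma'\cdot\zeta|+|\Gamma''\cdot\zeta|\gtrsim|\zeta|$. The claim then follows from Theorem \ref{thm:ls}, after splitting $\mathfrak b$ into $O(1)$ pieces supported in dyadic annuli. The factors $|\det L|^{1/6}$ cancel when we return to $f$, and $\sigma\Lambda^{-1/3}=\lambda^{-1/3}$. This proves the lemma. \qed

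\subsection{Necessity of the loss}\label{sec:sharp}
Let $d\ge3$. Choose a short interval $I$ of positive length on which $\psi>0$. Apply Proposition \ref{prop:local} with $z_0=(0,3/2,3/2)$ and $r=1/4$. Let $f_n\in\mathrm C_c^\infty(\R^d)$ satisfy $0\le f_n\le1$, equal $1$ on $E(K_n,I)$, and vanish outside its $2^{-n}$-neighborhood. Then
\[
\|f_n\|_p^p\lesssim1/n,\qquad Mf_n\ge\int_I\psi\quad\text{on }B(0,\rho).
\]
So $M$ is unbounded on $L^p(\R^d)$ for $p<\infty$. Since $\|f\|_{L^p_\alpha}\lesssim\|f\|_p$ for $\alpha\le0$, the estimate \eqref{sob} fails for these $\alpha$. This completes the proofs of Theorems \ref{thm:sob} and \ref{thm:high}.

\section{Helices of fixed pitch}\label{sec:log}
In this section we prove Theorem \ref{thm:log}. Let $\Delta_k$, $k\ge0$, be smooth Littlewood--Paley projections in the first two variables, which sum to the identity. Thus $\Delta_k$ localizes to $|\xi'|\sim2^k$ if $k\ge1$, and to $|\xi'|\lesssim1$ if $k=0$. The upper bounds are deduced from the following estimate, which has no loss at $p=2$.

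\begin{prop}\label{prop:two}
For $1\le p\le2$ and $k\ge0$,
\[
\Big\|\sup_{1\le a\le2}|\mathcal A_{a,1}\Delta_kg|\Big\|_p\lesssim2^{(\frac2p-1)k}\|g\|_p.
\]
When $p=2$, the right side can be replaced by $\|\Delta_kg\|_2$.
\end{prop}

\subsection{Proof of Theorem \ref{thm:log}}
Choose a Schwartz function $\phi\ge\mathbf 1_{B(0,1)}$ whose Fourier transform has compact support, and let $g=|f|*\delta^{-3}\phi(\cdot/\delta)$. Then $\|g\|_p\lesssim\|f\|_p$ and
\[
M_\delta f\le\sum_{2^k\lesssim1/\delta}\ \sup_{1\le a\le2}|\mathcal A_{a,1}\Delta_kg|.
\]
For $p<2$, Proposition \ref{prop:two} gives a geometric series with sum $O(\delta^{1-2/p})$. For $p=2$, the Cauchy--Schwarz inequality and $\sum_k\|\Delta_kg\|_2^2\lesssim\|g\|_2^2$ give the bound $O((\log1/\delta)^{1/2})$. The upper bound for $p>2$ follows by interpolation with $L^\infty$.

We turn to the lower bounds. Let $I$ be as in Section \ref{sec:sharp}, and apply Proposition \ref{prop:local} with $z_0=(0,3/2,1)$ and $r=1/4$. By (iii), $b=1$ on $K_n$. Choose $n$ with $2^{-n-1}<\delta\le2^{-n}$, and let $f$ be the indicator function of the $2^{-n}$-neighborhood of $E(K_n,I)$. Then $f*\chi_\delta\gtrsim1$ on $E(K_n,I)$, so $M_\delta f\gtrsim1$ on $B(0,\rho)$. By (ii), $\|M_\delta\|_{L^p\to L^p}\gtrsim n^{1/p}\sim(\log1/\delta)^{1/p}$.

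For $p<2$ take $f=\mathbf 1_{B(0,10\delta)}$. Then $M_\delta f\gtrsim\delta$ on the $\delta$-neighborhood of the surface $\{-\gamma_{a,1}(s):1\le a\le2,\ s\in I\}$, which has measure $\gtrsim\delta$. Hence the norm is at least a constant times $\delta^{1+1/p-3/p}=\delta^{1-2/p}$. \qed

\subsection{Proof of Proposition \ref{prop:two}}
The derivative $\partial_a\mathcal A_{a,1}$ involves only derivatives in $x'$, so the case $p=1$ follows from \eqref{emb} with $\Lambda=2^k$. By interpolation it remains to treat $p=2$. Let
\[
m_\psi(a,\xi)=\int e^{i\gamma_{a,1}(s)\cdot\xi}\psi(s)\,ds
\]
be the multiplier of $\mathcal A_{a,1}$. Note that $\partial_am_\psi=i\xi_1m_{\psi\cos}+i\xi_2m_{\psi\sin}$. In view of \eqref{emb} with $\Lambda=2^k$ and Plancherel's theorem, it is enough to show that
\begin{equation}\label{avg}
\int_1^2|m_\psi(a,\xi)|^2\,da\le C_\psi(1+|\xi'|)^{-1}
\end{equation}
for every $\psi\in\mathrm C_c^\infty(\R)$. This is trivial if $|\xi'|\le1$.

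Let $\xi'=Re^{i\theta}$ with $R\ge1$. The Jacobi--Anger expansion gives
\[
m_\psi(a,\xi)=\sum_{n\in\Z}i^nJ_n(aR)\,e^{-in\theta}\,\widehat\psi(-n-\xi_3).
\]
The sum $\sum_n|\widehat\psi(-n-\xi_3)|$ is bounded uniformly in $\xi_3$. By Minkowski's inequality, \eqref{avg} therefore follows from
\begin{equation}\label{bessel}
\sup_{n\in\Z}\int_R^{2R}J_n(r)^2\,dr\lesssim1.
\end{equation}

This is a well known form of the Agmon--H\"ormander trace inequality \cite{AH}, and we recall the proof. For $y\in\R^2$,
\[
2\pi|J_n(|y|)|=\Big|\int_0^{2\pi}e^{i(y_1\cos s+y_2\sin s)}e^{ins}\,ds\Big|.
\]
Split the circle into four arcs, each of which is a graph of slope at most $1$ over a coordinate axis. By Plancherel's theorem in one variable, the integral over such an arc has $L^2$ norm $O(1)$ on every line parallel to that axis. Hence $\int_{|y|\le2R}J_n(|y|)^2\,dy\lesssim R$, and polar coordinates give \eqref{bessel}. \qed

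\end{document}
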